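\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\out}{Out}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\gl}{GL}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\IA}{\mathrm{IA}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title[Free facets and the Torelli group for $\out(F_n)$]{Free facets and the Torelli group for \boldmath$\out(F_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
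Let $\T_n$ be the group of outer automorphisms of $F_n$ that act trivially on homology, where $n\geq 3$. We give a short proof of the theorem of Bestvina--Bux--Margalit that $\T_n$ has geometric dimension $2n-4$ and infinitely generated top homology. Both facts follow from one proposition, which uses the parallelogram law to find a free facet in any finite set of top-dimensional cubes of the spine of Outer space modulo $\T_n$. We also prove Magnus's theorem that $\T_n$ is finitely generated, using no group presentations and no table of conjugation formulas.
\end{abstract}

\maketitle

\section{Introduction}

Let $F_n$ be the free group with basis $x_1,\dots,x_n$. The action of $\out(F_n)$ on $H_1(F_n,\Z)$ gives an exact sequence
\[ 1 \to \T_n \to \out(F_n) \to \gl_n(\Z) \to 1, \]
whose kernel $\T_n$ is the \emph{Torelli group}. The purpose of this paper is to give a simple proof of the following.

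\begin{main}
Let $n \geq 3$.
\begin{enumerate}
\item There is a $K(\T_n,1)$ of dimension $2n-4$.
\item The group $H_{2n-4}(\T_n,\Z)$ has infinite rank.
\item The group $\T_n$ is finitely generated.
\end{enumerate}
\end{main}

This is the main theorem of Bestvina--Bux--Margalit \cite{bbm}; its third part goes back to Magnus \cite{wm}. The three parts are Theorems~\ref{thm:dim}, \ref{thm:top} and~\ref{thm:fg} below.

Apart from basic algebraic topology, we quote three results, all of which are also used in \cite{bbm}: the spine of Outer space is contractible, $\T_n$ is torsion free, and the Nielsen automorphisms generate $\aut(F_n)$.

\p{Historical background.}
Nielsen showed that $\T_3$ is finitely generated \cite{jn}, and Magnus treated all ranks \cite{wm}. Magnus first finds normal generators, and then checks by calculation that a certain finite set generates a normal subgroup. The first step has been given topological proofs by Bestvina--Bux--Margalit \cite{bbm}, Day--Putman \cite{dp}, and Landgraf \cite{jl}. Both \cite{bbm} and \cite{dp} follow Magnus for the second step.

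Krsti\'c--McCool proved that the Torelli group in rank $3$ has no finite presentation \cite{km}, which is also a consequence of part~(2). The only proof of parts (1) and~(2) known to us is the original one. It well-orders the roses in a $K(\T_n,1)$, studies their stars and descending links, and assembles the space by transfinite induction.

\p{The idea of the proof.}
The quotient $\Y_n$ of the spine by $\T_n$ is made of cubes of dimension at most $2n-3$. Its points are graphs whose edges are labelled by nonzero vectors in $\Z^n$. Take finitely many top-dimensional cubes, and let $v$ be a label of greatest Euclidean norm in them. If no facet were free, we could move from cube to cube and find labels $v-w$ and $v+w$ with $w \neq 0$. One of these is longer than $v$, so there must be a free facet.

With the standard norm, this lets us collapse all the top-dimensional cubes, which proves~(1). With a norm that emphasizes the first two coordinates, it shows that no nonzero top-dimensional cycle in a certain subcomplex can bound, which proves~(2). Stars of roses, ideal edges, descending links, transfinite induction and smooth Morse theory are not needed.

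For~(3), we show that the Torelli subgroup of $\aut(F_n)$ is generated by stabilizers of splittings $F_n=A*\langle t\rangle$. These stabilizers are easy to describe. They also reduce the normality check to a single element in rank $3$.

\p{Relation to earlier work.}
The space $\Y_n$ and its labels come from \cite{bbm}. So does the device of sliding a branch around a shortest circle, which is applied there inside a descending link \cite[\S 6.4]{bbm}. The toy model, its tori, and the observation that two overlapping circles force a large label are from \cite[\S 7]{bbm}. Our contribution to (1) and~(2) is to run the sliding argument directly in $\Y_n$, for an arbitrary Euclidean norm, where it replaces the rest of that proof.

Our proof of~(3) keeps Magnus's two steps. The first follows the scheme of Day--Putman, which combines an argument of Armstrong \cite{ma} with a theorem of Maazen \cite{hm}; we include proofs of what we need from both. Day--Putman act on conjugacy classes of primitive elements, and need their Birman exact sequence to understand the stabilizers. We avoid this by acting on splittings, the algebraic counterparts of nonseparating spheres in a doubled handlebody.

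\section{A cubical Eilenberg--MacLane space}
\label{section:space}

In this section we recall the cubical structure of the spine, and then describe its quotient by $\T_n$ in terms of labels. We assume only that $n \geq 2$.

\subsection{The spine}
Our graphs are finite and connected, with no separating edges and with all vertices of valence at least $3$. A \emph{marking} of a graph $G$ is an isomorphism $F_n \to \pi_1(G)$, taken up to conjugation. A point of the \emph{spine} $\X_n$ is a marked graph with edge lengths in $(0,1]$ in which the edges of length less than $1$ form a forest. Two such graphs are identified if some isometry matches their markings.

A marked graph $G$ and a forest $F \subset G$ determine an embedded cube $(G,F) \cong [0,1]^F$ in $\X_n$. Its coordinates are the lengths of the edges of $F$; edges of length $0$ are collapsed, and edges outside $F$ have length $1$. Each edge $f$ of $F$ gives two \emph{facets}, or faces of codimension one:
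\[ (G,F-f) \qquad\text{and}\qquad (G/f,F/f). \]
These cubes are the cells of $\X_n$; see \cite[\S 5.1]{kv}. The largest have dimension $2n-3$. They are the cubes $(G,T)$ with $G$ trivalent and $T$ a spanning tree, and we call them \emph{top cubes}.

\begin{thm}[Culler--Vogtmann \cite{cv}]
The complex $\X_n$ is contractible. The group $\out(F_n)$ acts on it by changing markings, and each cube has finite stabilizer.
\end{thm}

\subsection{Labels}
The group $\T_n$ is torsion free \cite{bt}, so it permutes the cubes freely. Thus $\Y_n=\X_n/\T_n$ is a $K(\T_n,1)$ with one cell for each orbit of cubes. We call these cells cubes as well, although two facets of one cube may be identified in $\Y_n$.

In a marked graph, each $x_i$ determines a cellular $1$-cycle. The \emph{label} of an oriented edge $e$ is the vector in $\Z^n$ whose $i$th entry is the coefficient of $e$ in this cycle. Two markings of a graph give the same labels exactly when they differ by an element of $\T_n$. So a point of $\Y_n$ is determined by its labelled metric graph.

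\begin{lem}
\label{lem:labels}
Labels have the following properties.
\begin{enumerate}
\item At each vertex, the incoming and outgoing labels have the same sum.
\item Collapsing a forest preserves the labels of the surviving edges.
\item No label is zero.
\item Only finitely many cubes of $\Y_n$ have all their labels in a given finite set.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) says that the $x_i$ give cycles. For (2), a collapse just deletes the collapsed edges from each cycle. For (3), every edge lies on an embedded circle, and the $x_i$ span the first homology. Part (4) holds because there are finitely many graphs of rank $n$.
\end{proof}

\section{Geometric dimension}
\label{section:dimension}

We now state the key proposition and deduce the first part of the main theorem.

Let $S$ be a set of top cubes of $\Y_n$, and list all facets of all cubes in $S$, with multiplicity. A facet is \emph{free in $S$} if the corresponding cell of $\Y_n$ appears exactly once in the list. Given an inner product on $\R^n$, the \emph{weight} of an edge is the norm of its label. The \emph{weight} of a top cube $(G,T)$ is the greatest weight of an edge of $G$.

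The following is proved in Section~\ref{section:free}.

\begin{prop}
\label{prop:free}
Let $n\geq 2$, and fix any inner product on $\R^n$. Let $S$ be a nonempty finite set of top cubes of $\Y_n$, and let $r$ be the greatest of their weights. Then there are a cube $(G,T) \in S$ and an edge $e$ of $G$ of weight $r$ such that one of the following holds:
\begin{enumerate}
\item[(a)] $e \in T$, and $(G,T-e)$ is free in $S$;
\item[(b)] $e \notin T$, and $(G/f,T/f)$ is free in $S$ for some edge $f \neq e$ of the unique circle in $T \cup e$.
\end{enumerate}
\end{prop}

\begin{thm}
\label{thm:dim}
For $n \geq 2$, the complex $\Y_n$ deformation retracts onto a subcomplex of dimension at most $2n-4$.
\end{thm}

\begin{proof}
Use the standard inner product. For each weight $r$, the set of top cubes of weight at most $r$ is finite, by Lemma~\ref{lem:labels}(4). By Proposition~\ref{prop:free}, we can remove the cubes of weight exactly $r$ from this set one at a time, so that each has a free facet at the moment it is removed.

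List all top cubes by increasing weight, putting those of equal weight in the reverse of their order of removal. This gives a sequence $C_1,C_2,\dots$ in which each $C_m$ has a facet $\sigma_m$ that is free in $\{C_1,\dots,C_m\}$.

Let $Z_0$ be the $(2n-4)$-skeleton of $\Y_n$ with the interiors of all the $\sigma_m$ deleted. Let $Z_m$ be the union of $Z_{m-1}$ with the interiors of $\sigma_m$ and $C_m$. By freeness, none of the other facets of $C_m$ is a $\sigma_j$ with $j \geq m$. So $Z_m$ is a subcomplex, obtained by attaching a cube to $Z_{m-1}$ along all of its facets but one. Hence $Z_m$ deformation retracts onto $Z_{m-1}$.

Every compact subset of $\Y_n$ lies in some $Z_m$. Therefore $Z_0 \to \Y_n$ is a weak homotopy equivalence, and Whitehead's theorem completes the proof.
\end{proof}

For $n \geq 3$ the dimension is exactly $2n-4$, by Theorem~\ref{thm:top}. For $n=2$ the subcomplex is a point, and we recover a theorem of Nielsen.

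\begin{cor}
\label{cor:rank2}
The group $\T_2$ is trivial.
\end{cor}

\section{Finite generation}
\label{section:fg}

In this section we work with the kernel $\IA_n$ of $\aut(F_n) \to \gl_n(\Z)$, which maps onto $\T_n$. Automorphisms are composed as functions, and $[a,b]=a^{-1}b^{-1}ab$. The \emph{Magnus generators} are
\[ K_{ij}\colon x_i \mapsto x_j^{-1}x_ix_j
\qquad\text{and}\qquad
K_{ijk}\colon x_i \mapsto x_i[x_j,x_k], \]
where the indices are distinct and the other basis elements are fixed.

\begin{thm}
\label{thm:fg}
For $n \geq 2$, the Magnus generators generate $\IA_n$. In particular, $\T_n$ is finitely generated.
\end{thm}

We will use Nielsen's theorem \cite{jn} that $\aut(F_n)$ is generated by the permutations and inversions of the $x_i$ together with $\rho\colon x_1 \mapsto x_1x_2$. The images of these automorphisms generate $\gl_n(\Z)$.

\subsection{Splittings}
For a basis $y=(y_1,\dots,y_n)$ of $F_n$, put
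\[ s_i(y)=(A,\,Ay_iA), \qquad\text{where } A=\langle y_j : j \neq i\rangle. \]
We call such a pair, consisting of a subgroup and a double coset, a \emph{splitting}. Its \emph{class} is the homomorphism $F_n \to \Z$ that equals $0$ on $A$ and $1$ on $Ay_iA$. The group $\aut(F_n)$ acts transitively on splittings.

Let $\A_n$ be the simplicial complex with maximal simplices $\{s_1(y),\dots,s_n(y)\}$. Let $\B_n$ be the simplicial complex whose maximal simplices are the bases of $\Hom(F_n,\Z)=\Z^n$. Passing to classes defines a simplicial map $\A_n \to \B_n$.

The next lemma is a special case of Maazen's theorem \cite{hm}, with the standard proof; see also \cite{dp}.

\begin{lem}
\label{lem:maazen}
The complex $\B_n$ is connected for $n \geq 2$ and simply connected for $n \geq 3$.
\end{lem}

\begin{proof}
Any two bases are related by elementary operations, each of which changes only one vector. This proves connectedness.

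Let $n \geq 3$, and let $h(u)$ be the absolute value of the last coordinate of $u$. Given an edge loop, choose a vertex $v$ on it with $h(v)$ maximal, and let $a$ and $b$ be its neighbors in the loop. Suppose that $h(v)>0$. Join the images of $a$ and $b$ by a path of positive length in the complex $\B_{n-1}$ of $\Z^n/\langle v\rangle$. By division with remainder, the intermediate vertices lift to vectors $u$ with $h(u)<h(v)$. This gives a path from $a$ to $b$ in the link of $v$, and we homotope the segment $a,v,b$ to it.

After finitely many such steps, $h$ vanishes on the loop. The loop then lies in the link of $(0,\dots,0,1)$, so it is null-homotopic.
\end{proof}

\begin{prop}
\label{prop:stabilizers}
For $n \geq 3$, the group $\IA_n$ is generated by its stabilizers of splittings.
\end{prop}

\begin{proof}
Permuting a basis, inverting one of its elements, or replacing $y_1$ by $y_1y_2$ retains at least one of its splittings. So $\A_n$ is connected.

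The map $\A_n \to \B_n$ is $\IA_n$-invariant, surjective, and injective on each simplex. We claim that two simplices with the same image lie in one $\IA_n$-orbit. Suppose that $s_i(y)$ and $s_i(y')$ have the same class for all $i \leq k$, and put $E=\langle y_{k+1},\dots,y_n\rangle$. In $H_1(F_n,\Z)$, the elements $y'_{k+1},\dots,y'_n$ form a basis for the image of $E$, and $y_i'$ agrees with $y_i$ modulo this image for $i \leq k$. So we can make $y$ agree with $y'$ in homology by changing the basis of $E$ and multiplying $y_1,\dots,y_k$ by elements of $E$. These changes preserve $s_1(y),\dots,s_k(y)$. The automorphism $y \mapsto y'$ now lies in $\IA_n$, which proves the claim. Thus $\A_n/\IA_n=\B_n$.

Let $L$ be the normal subgroup of $\IA_n$ generated by the vertex stabilizers. An element of $\IA_n$ that preserves a simplex fixes its vertices, since they have distinct classes, and so it lies in $L$. Hence $\IA_n/L$ freely permutes the cells of $\A_n/L$. This makes $\A_n/L \to \B_n$ a connected covering with deck group $\IA_n/L$. By Lemma~\ref{lem:maazen}, this group is trivial.
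\end{proof}

\subsection{Proof of finite generation}
Write $s_l=s_l(x_1,\dots,x_n)$, and let $\Gamma_l$ be its stabilizer in $\IA_n$.

\begin{lem}
\label{lem:stabilizer}
Suppose that Theorem~\ref{thm:fg} holds in rank $n-1$. Then $\Gamma_l$ is generated by the $K_{ij}$ with $j \neq l$ and the $K_{ijk}$ with $j,k \neq l$.
\end{lem}

\begin{proof}
The listed elements fix $s_l=(A,Ax_lA)$. Conversely, an element of $\Gamma_l$ restricts to an automorphism of $A$ that is trivial on homology. After composing with listed elements having $i \neq l$, we may assume that it fixes $A$ pointwise. It then sends $x_l$ to $u^{-1}x_lw$, where $u,w \in A$ and $u^{-1}w \in [A,A]$.

Such automorphisms compose like the pairs $(u,w)$ in $A \times A$. The elements $K_{lj}=(x_j,x_j)$ generate the diagonal. The conjugates of the elements $K_{ljk}=(1,[x_j,x_k])$ by the diagonal generate $1 \times [A,A]$. Since $(u,w)=(u,u)(1,u^{-1}w)$, the lemma follows.
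\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fg}]
By Corollary~\ref{cor:rank2}, $\IA_2$ is the group of inner automorphisms, which is generated by $K_{12}$ and $K_{21}$. Let $n \geq 3$ and use induction. By Lemma~\ref{lem:stabilizer}, the Magnus generators generate $N=\langle \Gamma_1,\dots,\Gamma_n\rangle$. By Proposition~\ref{prop:stabilizers}, it is enough to show that $N$ is normal in $\aut(F_n)$.

The splittings $(A,AtA)$ and $(A,At^{-1}A)$ have the same stabilizer. So permutations and inversions of the $x_i$ permute the $\Gamma_l$, and hence normalize $N$. Inversion of $x_2$ conjugates $\rho$ to $\rho^{-1}$. It remains to show that $\rho K\rho^{-1} \in N$ for each Magnus generator $K$.

For $l \neq 2$, the automorphism $\rho$ fixes $s_l$ and so normalizes $\Gamma_l$. By Lemma~\ref{lem:stabilizer}, $K$ lies in one of these groups unless $n=3$ and $K=K_{231}^{\pm 1}$. In that case, since $K_{23} \in \Gamma_1$, we may replace $K$ by
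\[ D=K_{23}K_{231}\colon\ x_2 \mapsto x_3^{-1}(x_2x_1^{-1})x_3\,x_1. \]
This automorphism fixes $x_1$ and $x_3$, and conjugates $x_2x_1^{-1}$ by $x_3$. Setting $B=\langle x_2x_1^{-1},x_3\rangle$, we see that $D$ fixes
\[ (B,Bx_1B)=(B,Bx_2B)=\rho^{-1}(s_2). \]
Therefore $\rho D\rho^{-1} \in \Gamma_2 \subset N$.
\end{proof}

\section{Free facets}
\label{section:free}

We now prove the key proposition. The only input is Lemma~\ref{lem:labels}.

\begin{proof}[Proof of Proposition~\ref{prop:free}]
Suppose that none of the facets described in (a) and (b) is free. Let $\tilde S$ be the set of all lifts to $\X_n$ of cubes in $S$. The number of times a cell occurs as a facet in $S$ equals the number of cubes of $\tilde S$ containing a given lift of it. So in $\tilde S$, every facet of the form (a) or (b) lies in a second cube.

Call $(G,T,e)$ a \emph{triple} if $(G,T) \in \tilde S$ and $e$ is an oriented edge of weight $r$ that is not in $T$. Triples exist. Indeed, take a cube $(G,T) \in \tilde S$ with an edge $e$ of weight $r$. If $e \in T$, then $(G,T-e)$ lies in a second cube of $\tilde S$. As $G$ is trivalent, that cube is $(G,T')$ for another spanning tree $T' \supset T-e$, and so $e \notin T'$.

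Choose a triple for which the circle $P$ in $T \cup e$ has the least possible number $k$ of edges. We have $k \geq 2$, since a loop in a trivalent graph is attached by a separating edge. At each vertex of $P$ there is one half-edge not in $P$, which we call a \emph{branch}. The $k$ branches are linearly ordered along the path $P-e$, starting from the terminal vertex of $e$.

We claim that interchanging two consecutive branches $h$ and $h'$ gives another triple with the same $k$. Let $f$ be the edge of $P-e$ between them, and let $a$ and $b$ be the half-edges of $P$ just before and just after $f$. The facet $(G/f,T/f)$ lies in a second cube of $\tilde S$. Any top cube containing this facet is obtained by expanding the $4$-valent vertex of $G/f$ to an edge and adding that edge to $T/f$. Figure~\ref{fig:three} shows the three expansions. The first gives back $(G,T)$. The second shortens the circle through $e$, so by minimality it does not give a cube of $\tilde S$. Hence the third does, which proves the claim.

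\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=.75]
\draw[very thick] (0,0) node[left]{$a$} -- (3,0) node[right]{$b$};
\draw (1,0) -- (1,-1) node[below]{$h$};
\draw (2,0) -- (2,-1) node[below]{$h'$};
\node[above] at (1.5,0) {$f$};
\begin{scope}[xshift=5.2cm]
\draw[very thick] (0,0) node[left]{$a$} -- (3,0) node[right]{$b$};
\draw (1.5,0) -- (1.5,-.5);
\draw (1.5,-.5) -- (1,-1) node[below]{$h$};
\draw (1.5,-.5) -- (2,-1) node[below]{$h'$};
\end{scope}
\begin{scope}[xshift=10.4cm]
\draw[very thick] (0,0) node[left]{$a$} -- (3,0) node[right]{$b$};
\draw (1,0) -- (1,-1) node[below]{$h'$};
\draw (2,0) -- (2,-1) node[below]{$h$};
\end{scope}
\end{tikzpicture}
\caption{The three expansions of $G/f$. The thick line is part of the circle through $e$.}
\label{fig:three}
\end{figure}

Let $v$ be the label of $e$, and let $w$ be the label of the first branch, oriented away from $P$. By Lemma~\ref{lem:labels}(1), the edge of $P$ that follows $e$ has label $v-w$. Apply the claim $k-1$ times to move the first branch to the last position, at the initial vertex of $e$. Neither $e$ nor this branch is ever collapsed, so their labels are still $v$ and $w$. In the resulting graph, the edge of the circle that precedes $e$ has label $v+w$.

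Thus $v-w$ and $v+w$ both occur as labels in $S$. Since $w \neq 0$, we obtain the contradiction
\[ 2r^2 \geq \|v-w\|^2+\|v+w\|^2 = 2\|v\|^2+2\|w\|^2 > 2r^2. \qedhere \]
\end{proof}

\section{The toy model and top homology}
\label{section:top}

Let $n \geq 3$. In this section we recall the toy model $\M_n \subset \Y_n$ of \cite{bbm}, use Proposition~\ref{prop:free} to show that its top homology injects into that of $\Y_n$, and exhibit infinitely many independent cycles in it.

\subsection{The toy model}
Let $U=(\R\times\Z)\cup(\Z\times\R)$ be the square grid. The quotient $R=U/\Z^2$ consists of two oriented circles $\gamma_1$ and $\gamma_2$ meeting at a vertex $o$. Let $Q$ be the square complex $(U\times U)/\Z^2$, where $\Z^2$ acts diagonally.

Represent a point of $Q^{n-2}$ by pairs $(p_i,q_i) \in U \times U$ for $3 \leq i \leq n$. Build a graph $H$ by attaching to $R$, for each $i$, an edge $a_i$ from the image of $q_i$ to the image of $p_i$. Give each $a_i$ length $1$, and rescale each subdivided circle $\gamma_j$ so that its longest edge has length $1$.

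Mark $H$ by sending $x_1$ and $x_2$ to $\gamma_1$ and $\gamma_2$. Send $x_i$ to the loop formed by $a_i$ and the projection of a path from $p_i$ to $q_i$, joined to $o$ by a path in $R$. Closed paths in $U$ project to null-homologous loops, so the labels do not depend on the choice of paths. We have defined a map
\[ \Phi\colon Q^{n-2} \to \Y_n. \]
Its image is the \emph{toy model} $\M_n$.

\begin{lem}
\label{lem:toy}
The set $\M_n$ is a subcomplex of dimension $2n-4$, and $\Phi$ is a homeomorphism onto it. Each of its $(2n-4)$-cubes has the form $(H,F)$, with $H$ as above and $F \subset R$ a spanning tree of $H$.
\end{lem}

\begin{proof}
The labels of $H$ determine the oriented circles $\gamma_1$ and $\gamma_2$. They also determine the oriented edge $a_i$, which is the only edge outside $R$ in the cycle $x_i$. The edge lengths then give the images of $p_i$ and $q_i$ in $R$, and the chain $x_i-a_i$ gives the displacement $q_i-p_i \in \R^2$. So $\Phi$ is injective. It is continuous because the edge lengths vary continuously with the attaching points, an edge being collapsed when its endpoints meet.

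Suppose that a point of $\M_n$ lies in the interior of the cube $(H,F)$. Then $F$ consists of the edges of length less than $1$, so it lies in $R$ and omits an edge of each circle. Any variation of the lengths of the edges of $F$ within $[0,1]$ is realized by sliding the points $p_i$ and $q_i$ continuously in $U$. So the closed cube lies in $\M_n$, and $\Phi^{-1}$ is continuous on it.

Finally, $H$ has at most $2n-3$ vertices. So $F$ has at most $2n-4$ edges, with equality only if it is a spanning tree.
\end{proof}

\subsection{Independence in homology}

\begin{prop}
\label{prop:injective}
The map $H_{2n-4}(\M_n,\Z) \to H_{2n-4}(\Y_n,\Z)$ is injective.
\end{prop}

\begin{proof}
If not, there is a nonzero cellular $(2n-3)$-chain $c$ in $\Y_n$ whose boundary lies in $\M_n$. Let $S$ be its support. Use the norm
\[ \|v\|^2=v_1^2+v_2^2+\varepsilon(v_3^2+\dots+v_n^2), \]
with $\varepsilon>0$ so small that the last term is less than $1$ for each of the finitely many labels in $S$. Let $(G,T)$, $e$ and $r$ be as in Proposition~\ref{prop:free}.

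The free facet has nonzero coefficient in $\partial c$, so it is a cube $(H,F)$ as in Lemma~\ref{lem:toy}. Since $F$ is a spanning tree, we are in case~(b), and $(H,F)=(G/f,T/f)$. The edge $f$ collapses to the only vertex of $H$ that is not trivalent, which must be $o$.

The first two coordinates of a label of $H$ are $(\pm1,0)$ on $\gamma_1$, are $(0,\pm1)$ on $\gamma_2$, and are $(0,0)$ on the $a_i$. So the squared weights lie in $[1,2)$ on $R$ and are less than $1$ elsewhere. The edge $e$ survives in $H$ and has the greatest weight. Hence $r^2<2$, and $e$ lies in $R$, say in $\gamma_1$.

As $F \subset R$, the circle in $F \cup e$ is $\gamma_1$. This is the image of the circle in $T \cup e$, which passes through $f$. So the two half-edges of $\gamma_1$ at $o$ come from opposite ends of $f$. Each end of $f$ therefore meets one half-edge of $\gamma_1$ and one of $\gamma_2$. By Lemma~\ref{lem:labels}(1), the label of $f$ begins with $(\pm1,\pm1)$. Its squared weight is at least $2$, contradicting $r^2<2$.
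\end{proof}

We can now finish the proof of the main theorem.

\begin{thm}
\label{thm:top}
For $n \geq 3$, the group $H_{2n-4}(\T_n,\Z)$ has infinite rank.
\end{thm}

\begin{proof}
For $k \in \Z$, let $c_k$ be the $1$-cycle in $U$ that runs around the square $[2k,2k+1]\times[0,1]$. Let $z_k$ be the image in $Q$ of the $2$-cycle $c_0\times c_k$.

Consider the product of the bottom side of $c_0$ with the left side of $c_k$. Suppose that a diagonal translate of this $2$-cell lies in $c_0 \times c_m$. The first factor forces the translation to be $(0,0)$ or $(0,1)$. The second then forces it to be $(0,0)$, with $m=k$. So the image of this cell has coefficient $\pm1$ in $z_k$, and coefficient $0$ in every other $z_m$. Since $Q$ is $2$-dimensional, the $z_k$ are independent in $H_2(Q,\Z)$.

By Lemma~\ref{lem:toy} and the K\"unneth formula, $H_{2n-4}(\M_n,\Z)$ contains $H_2(Q,\Z)^{\otimes(n-2)}$, and so it has infinite rank. By Proposition~\ref{prop:injective}, so does $H_{2n-4}(\Y_n,\Z)=H_{2n-4}(\T_n,\Z)$.
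\end{proof}

\end{document}
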